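\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The second-order term for the number of independent sets in regular linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $r$-uniform, $d$-regular, linear hypergraph on $n$ vertices has at most $2^{(k-1)n/r+O_r(n/d)}$ vertex subsets meeting every edge in fewer than $k$ vertices. The order of the error term is optimal for every $2\le k\le r$. For weak independent sets ($k=r$), this improves an error term $O_r(nd^{-1/(r-1)})$ of Cohen, Perkins, Sarantis and Tetali and removes their hypothesis that there are no cross-edges. For both weak and strong ($k=2$) independent sets, we show that the optimal second-order term has order $n\log^2 r/(rd)$ once $d$ is large in terms of $r$. This disproves two conjectures of the same authors, the sharper of which fails for every $r\ge3$ and all large $d$. For strong independent sets our upper bound holds uniformly in $r$ and $d$, and its leading constant is best possible.
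\end{abstract}

\section{Introduction}

The maximum number of independent sets in a regular graph was determined by Kahn~\cite{Kahn} in the bipartite case and by Zhao~\cite{Zhao} in general. Throughout, $\log$ has base $2$ and $\ln$ has base $\eu$.

\begin{thm}[Kahn, Zhao]
A $d$-regular graph on $n$ vertices has at most $(2^{d+1}-1)^{n/(2d)}$ independent sets.
\end{thm}

Thus the normalized logarithm of the count is at most $\frac12+\frac1{2d}$. We are interested in what becomes of these two terms in hypergraphs.

Let $G=(V,E)$ be a hypergraph on $n$ vertices. It is \emph{$r$-uniform} if all edges have size $r$, \emph{$d$-regular} if every vertex is in $d$ edges, and \emph{linear} if no two edges share two vertices. We write $u\sim v$ if $u$ and $v$ are distinct vertices of a common edge. A \emph{cross-edge} for $v$ is an edge that avoids $v$ and contains two of its neighbors. For $2\le k\le r$, a set $I\subseteq V$ is \emph{$k$-independent} if $|I\cap e|<k$ for all $e\in E$. The family of these sets is $\cI_k(G)$ and its size is $i_k(G)$. The cases $k=2$ and $k=r$ give the \emph{strong} and the \emph{weak} independent sets.

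For fixed $r$ and $d\to\infty$, the largest value of $\frac1n\log i_k(G)$ in the linear case tends to $\frac{k-1}r$~\cite{BS,OR}. To measure the next term, we define
\[
\Gamma_k(r,d)=\sup_G\ rd\left(\frac{\ln i_k(G)}{n}-\frac{k-1}{r}\ln2\right),
\]
where $G$ ranges over all $r$-uniform, $d$-regular, linear hypergraphs. Cohen, Perkins, Sarantis and Tetali~\cite{CPST} made two conjectures, which in this notation read as follows.

\begin{conj}[\cite{CPST}]\label{conj:CPST}
For $r,d\ge2$,
\begin{enumerate}
\item[(a)] $\Gamma_2(r,d)=O(\ln r)$, with an absolute implied constant;
\item[(b)] $\Gamma_2(r,d)\le\ln r$ and $\Gamma_r(r,d)\le \ln r$.
\end{enumerate}
\end{conj}

We show that these quantities are indeed bounded as $d\to\infty$, but that their order in $r$ is $\ln^2r$.

\subsection{Strong independent sets}

Ordentlich and Roth~\cite{OR} proved that $\Gamma_2(r,d)=O(\ln^2(rd))$. The dependence on $d$ was removed in~\cite{CPST} for $3$-uniform hypergraphs without cross-edges, by means of the occupancy method. Our first result removes it for all $r$, with no further hypothesis.

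\begin{thm}\label{thm:strong}
For all $r\ge2$ and $d\ge1$, every $r$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\frac{\ln i_2(G)}{n}\le\frac{\ln2}{r}+\frac{\frac12\ln^2r+O(\ln^{3/2}r)}{rd},
\]
where the implied constant is absolute. The constant $\frac12$ cannot be lowered: if $r\to\infty$ and $\ln r\ll d\ll\ln^2r$, then $\Gamma_2(r,d)=(\frac12+o(1))\ln^2r$.
\end{thm}

\subsection{Weak independent sets}

Using hypergraph containers, Balobanov and Shabanov~\cite{BS} showed that, for fixed $r$,
\[
\frac{\log i_k(G)}n\le\frac{k-1}r+O\big((\log d)^{2(k-1)/k}\,d^{-1/k}\big).
\]
For $k=r$ and hypergraphs without cross-edges, the error was reduced to $O(d^{-1/(r-1)})$ in~\cite{CPST}. Semchankau, Shabanov and Shkredov~\cite{SSS} counted the weak independent sets of the $3$-uniform hypergraph given by the addition table of an abelian group, and their count is consistent with Conjecture~\ref{conj:CPST}(b).

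Without linearity, the maximum of $i_r(G)$ was conjectured by Balogh, Bollob\'as and Narayanan~\cite{BBN}. After partial results of Sarantis, Tetali and Zheng~\cite{STZ}, it was recently determined by Chang, Fang, Gao and Yang~\cite{CFGY}. For $r\ge3$ the first-order term in that problem is $\frac1r\log(2^r-2)$, which exceeds $\frac{r-1}r$, so it does not decide the linear case.

Our second result gives the correct error term for every $k$.

\begin{thm}\label{thm:weak}
For every $r\ge2$ there is a constant $C_r$ with the following property. If $d\ge1$, $2\le k\le r$, and $G$ is an $r$-uniform, $d$-regular, linear hypergraph on $n$ vertices, then
\[
\frac{\log i_k(G)}{n}\le\frac{k-1}{r}+\frac{C_r}{d}.
\]
The order $1/d$ is optimal, since $\liminf_{d\to\infty}\Gamma_k(r,d)\ge\ln\binom r{k-1}$.
\end{thm}

In the strong and weak cases we locate the coefficient of $1/d$ to within a factor that tends to $2$ as $r$ grows. Put
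\[
\Lambda_r=\int_0^\infty\ln\big(1+(r-1)\eu^{-\tau}\big)\,d\tau=\int_0^{r-1}\frac{\ln(1+x)}x\,dx\le\frac12\ln^2(r-1)+\frac{\pi^2}6 .
\]

\begin{thm}\label{thm:coeff}
Let $r\ge3$ and $k\in\{2,r\}$. Then
\[
\max\left\{\frac{2\ln r!}{r},\ \frac{\ln^2r-1}{4}\right\}\le\liminf_{d\to\infty}\Gamma_k(r,d)\le\limsup_{d\to\infty}\Gamma_k(r,d)\le\Lambda_r .
\]
\end{thm}

It is easy to see that Conjecture~\ref{conj:CPST}(b) fails when $d$ is very small compared to $r$: the $r\times r$ grid, with its rows and columns as edges, is a counterexample for large $r$. Theorem~\ref{thm:coeff} shows that the conjecture also fails in its natural range. Since $(r!)^2=\prod_{j=1}^r j(r+1-j)>r^r$, both inequalities in (b) are false for every $r\ge3$ and all sufficiently large $d$. Part (a) is false as well, even if $d$ is required to be large in terms of $r$. For $r=3$, the coefficient lies between $1.194$ and $1.437$, whereas $\ln3<1.099$.

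\subsection{Constructions and conjectures}

Here we prove all the lower bounds stated above. An \emph{$m$-transversal} is a set that meets every edge in exactly $m$ vertices, and $\tr_m(G)$ denotes the number of these. In a regular $r$-uniform hypergraph on $n$ vertices, each $m$-transversal has size $mn/r$. Taking complements shows that $\tr_1=\tr_{r-1}$.

\medskip\noindent{\bf Blow-ups.}
The examples behind Conjecture~\ref{conj:CPST} are transversal designs, that is, blow-ups of a single edge. Other hypergraphs can be blown up in the same way.

\begin{prop}\label{prop:blowup}
Let $G_0$ be an $r$-uniform linear hypergraph on $n_0$ vertices whose edge set is a disjoint union of $D$ partitions of the vertex set. Then
\[
\liminf_{d\to\infty}\Gamma_k(r,d)\ge\frac{rD}{n_0}\ln\tr_{k-1}(G_0).
\]
\end{prop}

\begin{proof}
Let $d$ be large and let $s$ be the least prime with $s\ge d/D$. Then $s=(1+o(1))d/D$ and $s\ge r$. Write $d=s_1+\dots+s_D$ with integers $0\le s_j\le s$. Define $G$ on $V(G_0)\times\Z_s$ by replacing each edge $\{v_1,\dots,v_r\}$ of the $j$th partition with the edges
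\[
\{(v_i,\,x+iy):1\le i\le r\},\qquad x\in\Z_s,\quad y\in\{0,\dots,s_j-1\}.
\]
This hypergraph is $d$-regular. It is linear, because two vertices of an edge determine first the edge of $G_0$ and then $x$ and $y$.

If $T$ is a $(k-1)$-transversal of $G_0$, every subset of $T\times\Z_s$ is $k$-independent. Counting only the subsets that project onto all of $T$, we get
\[
i_k(G)\ge\tr_{k-1}(G_0)\,(2^s-1)^{(k-1)n_0/r}.
\]
Since $G$ has $n_0s$ vertices, the result follows.
\end{proof}

Taking $G_0$ to be a single edge gives the lower bound in Theorem~\ref{thm:weak}.

\medskip\noindent{\bf The grid.}
The $r\times r$ grid has $D=2$, $n_0=r^2$ and $\tr_1=r!$. This gives the first lower bound in Theorem~\ref{thm:coeff}.

There is also a small counterexample to Conjecture~\ref{conj:CPST}(b). Replace each vertex of the $3\times3$ grid by a copy of $\Z_2$, and each edge by the four triples $(x,y,x+y)$. The result is linear and $4$-regular on $18$ vertices. It has $1+9\cdot3+18\cdot3^2+6\cdot3^3=352$ strong independent sets, while the conjectured bound is $2^6\cdot3^{3/2}<333$.

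\medskip\noindent{\bf Random partitions.}
For large $r$ it is better to take $G_0$ random, of degree about $\frac12\ln r$. The first-moment calculation is dual to the one for perfect matchings in random regular hypergraphs; see Cooper, Frieze, Molloy and Reed~\cite{CFMR}. Let $\kappa(\sigma)=-\int_0^\sigma\ln(1-x)\,dx$, so that $\kappa(1)=1$ and $\kappa(\sigma)=\sigma^2/2+O(\sigma^3)$.

\begin{prop}\label{prop:random}
Fix $r\ge2$, $D\ge1$ and $0<\sigma\le1$. As $N\to\infty$, there is an $r$-uniform linear hypergraph on $rN$ vertices that is a disjoint union of $D$ partitions and has at least
\[
\exp\big(N(\sigma\ln r-D\kappa(\sigma)-o(1))\big)
\]
strong independent sets of size $\lfloor\sigma N\rfloor$.
\end{prop}

\begin{proof}
Arrange the vertices uniformly at random in an $r\times N$ array, do this $D$ times independently, and take the columns as edges. Fix a set $T$ of size $j=\lfloor\sigma N\rfloor$. In one array, the elements of $T$ lie in different columns with probability
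\[
\prod_{i<j}\frac{rN-ri}{rN-i}\ge\prod_{i<j}\Big(1-\frac iN\Big)=\eu^{-N(\kappa(\sigma)+o(1))}.
\]
Condition on this event for every array. By symmetry, the partitions into columns are then distributed as if each array were uniform subject to having $T$ in its first row.

In the latter model, fix the set of vertices in each row, and reveal the orders of the rows one at a time, array by array. To preserve linearity, a vertex must avoid the columns that contain one of its neighbors from an earlier array. With $B=Dr^2$, each vertex is barred from at most $B$ columns, and each column bars at most $B$ vertices. We can place all but $2B$ vertices of the row greedily, in at least $(N-B)!/B!$ ways, and the last $2B$ can then be placed by Hall's theorem. So each of the $rD$ rows is acceptable with conditional probability at least $N^{-B}/B!$. The hypergraph is therefore linear with conditional probability $\eu^{-o(N)}$.

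Summing over the $\binom{rN}j\ge r^j$ choices of $T$, we see that some linear outcome has the required number of strong independent sets.
\end{proof}

For $\sigma=1$ these sets are $1$-transversals. Proposition~\ref{prop:blowup} then gives $\liminf_d\Gamma_k(r,d)\ge D(\ln r-D)$ for $k\in\{2,r\}$. Taking $D$ to be the integer nearest to $\frac12\ln r$ yields the second lower bound in Theorem~\ref{thm:coeff}.

For $d\ge\ln r$, we may instead take $D=d$ and $\sigma=(\ln r)/d$, with no blow-up. This gives
\[
\Gamma_2(r,d)\ge\Big(\frac12-O\Big(\frac{\ln r}d\Big)\Big)\ln^2r-d\ln2,
\]
which is the lower bound in Theorem~\ref{thm:strong}.

We expect that, for large $d$, transversals account for the whole second-order term.

\begin{conj}\label{conj:new}
For $2\le k\le r$, the limit $\lim_{d\to\infty}\Gamma_k(r,d)$ exists and equals the supremum of $\frac{rD}{|V(G_0)|}\ln\tr_{k-1}(G_0)$ over all $D\ge1$ and all $r$-uniform, $D$-regular, linear hypergraphs $G_0$.
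\end{conj}

\section{Entropy and random exposure}

From now on $G$ is $r$-uniform, $d$-regular and linear, so $|E|=nd/r$. We write $H$ for entropy, $\MI$ for mutual information and $h$ for the binary entropy function, all with natural logarithms. For $0\le p\le\frac12$,
\begin{equation}\label{eq:h}
2p\ln2\le h(p)\le\min\Big\{p\ln\frac\eu p,\ \ln2-\frac{(1-2p)^2}2\Big\}.
\end{equation}
We identify sets with their indicator vectors, and $X_S$ denotes the restriction of a vector $X$ to $S$.

Let $X$ be a uniformly random element of $\cI_k(G)$, so that $H(X)=\ln i_k(G)$. Call a vertex $v$ \emph{free} for $I\in\cI_k(G)$ if $I\cup\{v\}\in\cI_k(G)$, and let $F$ be the set of free vertices for $X$. The bit $F_v$ is a function of $X_{V\setminus v}$. Given $X_{V\setminus v}$, the bit $X_v$ is fair if $F_v=1$ and is zero otherwise.

Give the vertices independent uniform labels in $[0,1]$, independently of $X$, and let $S_t$ be the set of vertices with label at most $t$. An entropy involving $S_t$ is computed for each value of $S_t$ and then averaged. For any set function $\xi$,
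\begin{equation}\label{eq:russo}
\frac d{dt}\E\,\xi(S_t)=\sum_{u\in V}\E\big[\xi(S_t\cup u)-\xi(S_t\setminus u)\big].
\end{equation}
Define $b(t)=\frac1n\sum_wH(F_w\mid X_{S_t})$, which lies in $[0,\ln2]$. By \eqref{eq:russo},
\begin{equation}\label{eq:derivs}
\frac d{dt}H(X_{S_t})=\sum_uH(X_u\mid X_{S_t\setminus u}),\qquad
-b'(t)=\frac1n\sum_{u,w}\MI(F_w;X_u\mid X_{S_t\setminus u}).
\end{equation}
The second identity is a form of the pinning lemma of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. It says that the vertices can reveal only a bounded amount of information about $F_w$ in total, so a typical neighbor of $w$ reveals $O(1/d)$.

Our plan is to show that the entropy on an edge can exceed $(k-1)\ln2$ only by an amount that is paid for by such information. The required inequalities involve one edge at a time, so cross-edges play no role.

\section{Weak independent sets: proofs of Theorems~\ref{thm:weak} and~\ref{thm:coeff}}

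We treat all $k$ together and put $m=k-1$. In this section $C$ and $c$ denote positive constants that depend only on $r$ and may change from line to line.

Fix an edge $e$. A probability measure $\mu$ on $\cI_k(G)$ is \emph{balanced on $e$} if $\mu(I)=\mu(I\setminus u)$ whenever $I\in\cI_k(G)$ and $u\in I\cap e$. For such a measure let $a_u=\mu(F_u=1)$, so that $\mu(X_u=1)=a_u/2$ for $u\in e$. With all quantities computed under $\mu$, define
\begin{align*}
g&=\sum_{u\in e}H(X_u)-m\ln2, & q&=\mu(|F\cap e|\ne m),\\
J&=\sum_{u,w\in e,\ u\ne w}\MI(F_w;X_u), & J^*&=\sum_{w\in e}\MI(F_w;X_{e\setminus w}).
\end{align*}
Let $\rho$ be the $\ell_\infty$ distance from $(a_u)_{u\in e}$ to the nearest indicator vector of an $m$-subset of $e$.

\begin{prop}\label{prop:local}
There are $C_0,c_0>0$, depending only on $r$, such that every measure balanced on $e$ satisfies
\[
\text{\rm(a)}\ \ \rho^2\le C_0(J+q^2),\qquad
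\text{\rm(b)}\ \ g\le C_0(J+q^2),\qquad
\text{\rm(c)}\ \ g\le C_0J^*-c_0q^2 .
\]
\end{prop}

We first deduce the two theorems and then prove the proposition. The quantity $J^*$ can be controlled only after a constant fraction of the vertices has been exposed. We therefore use (b) early and (c) late, and the gain $q^2$ in (c) pays for the loss $q^2$ in (b).

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weak}]
The conditional law of $X$ given $S_t$ and $X_{S_t\setminus e}$ is balanced on $e$. Let $\bar g(t)$, $\bar J(t)$, $\bar J^*(t)$ and $Q(t)$ be the expectations of $g$, $J$, $J^*$ and $q^2$ for this law, averaged over $e\in E$. Conditioning reduces entropy, so $\bar g$ is nonincreasing. For each $e$, the quantity $q$ is a martingale in $t$, so $Q$ is nondecreasing. By \eqref{eq:derivs},
\begin{equation}\label{eq:growth}
\frac d{dt}H(X_{S_t})\le\frac1d\sum_{e\in E}\sum_{u\in e}H(X_u\mid X_{S_t\setminus e})=\frac nr\big(m\ln2+\bar g(t)\big).
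\end{equation}

Since $G$ is linear, \eqref{eq:derivs} also gives
\begin{equation}\label{eq:linear}
\frac1{|E|}\sum_{e\in E}\ \sum_{u,w\in e,\ u\ne w}\MI(F_w;X_u\mid X_{S_t\setminus u})\le-\frac rd\,b'(t).
\end{equation}
Let $0<t\le\frac12$. For $B\subseteq e\setminus u$, the event $(S_t\setminus u)\cap e=B$ is independent of $S_t\setminus e$. Its probability is at least $t^r$, and at least $2^{-r}$ if $B=\emptyset$. The terms of $\bar J$ correspond to $B=\emptyset$. By the chain rule, $\MI(F_w;X_{e\setminus w}\mid X_{S_t\setminus e})$ is a sum over $u\in e\setminus w$ of terms of the form $\MI(F_w;X_u\mid X_{(S_t\setminus e)\cup B})$. Hence
\begin{equation}\label{eq:pin}
\bar J(t)\le-\frac{2^rr}{d}\,b'(t),\qquad\bar J^*(t)\le-\frac{t^{-r}r}{d}\,b'(t).
\end{equation}

Put $t_0=\min\{\frac14,\frac{c_0}{4C_0}\}$ and let $0\le s\le t_0$. Part (b) of Proposition~\ref{prop:local} gives
\[
\int_s^{t_0}\bar g\le C_0\int_s^{t_0}\bar J+\frac{c_0}4Q(t_0).
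\]
Part (c) and the monotonicity of $\bar g$ and $Q$ give
\[
\int_{t_0}^1\bar g\le\frac{1-t_0}{t_0}\int_{t_0}^{2t_0}\bar g\le\frac{C_0}{t_0}\int_{t_0}^{2t_0}\bar J^*-\frac{3c_0}4Q(t_0).
\]
Adding these and using \eqref{eq:pin}, we obtain
\begin{equation}\label{eq:key}
\int_s^1\bar g\le\frac{C\,b(s)}d-\frac{c_0}2Q(t_0).
\end{equation}
Taking $s=0$ and integrating \eqref{eq:growth} yields $\ln i_k(G)\le\frac nr(m\ln2+C/d)$.
\end{proof}

For Theorem~\ref{thm:coeff}, we show that the whole second-order term is created while the first $O(n/d)$ vertices are exposed. We then bound that contribution by the following claim. Its proof adapts the random-order argument of Radhakrishnan~\cite{Rad}, Linial and Luria~\cite{LL} and Luria~\cite{Lur} to approximate transversals.

\begin{claim}\label{claim:trans}
Fix $r$ and $K>0$. Let $Y$ be a random subset of $V$, independent of the labels, such that a uniformly random edge meets $Y$ in exactly one vertex with probability $1-\zeta$. As $d\to\infty$ and $\zeta\to0$, uniformly in $G$ and $Y$,
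\[
H(Y_{S_{K/d}})\le(\Lambda_r+o(1))\frac n{rd}.
\]
\end{claim}

\begin{proof}
Call an edge \emph{exact} if it meets $Y$ in one vertex. The expected number of inexact edges is $\zeta nd/r$. Let $\cD(v)$ be the set of exact edges whose vertex in $Y$ is a neighbor of $v$. We first show that
\begin{equation}\label{eq:D}
\E\sum_{v\in Y}|\cD(v)|\le r\zeta nd^2,\qquad\E\sum_{v\notin Y}\big(d^2-|\cD(v)|\big)_+\le r\zeta nd^2 .
\end{equation}
An inexact edge contains at most $r^2$ ordered pairs of vertices of $Y$, and each such pair contributes at most $d$ to the first sum. This proves the first bound.

If $v\notin Y$, the exact edges through $v$ supply distinct neighbors $u\in Y$. The exact edges through these neighbors are distinct members of $\cD(v)$. Writing $z(u)$ for the number of inexact edges through $u$, we get
\[
d^2-|\cD(v)|\le dz(v)+\sum_{u\sim v}z(u).
\]
Since $\E\sum_uz(u)=\zeta nd$, the second bound follows.

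Fix $L\ge1$. For $0\le\tau\le L$, let $R_\tau\subseteq E$ contain each edge with probability $\tau/d^2$, independently of everything else. For $R\subseteq E$, write $Y_R=(Y_f)_{f\in R}$ and $A(R)=\{v:\cD(v)\cap R=\emptyset\}$. The set $A(R)$ is determined by $R$ and $Y_R$. We have
\[
(1-\tau/d^2)^j\le\eu^{-\tau}+\tau(d^2-j)_+/d^2 .
\]
So by \eqref{eq:D}, a uniformly random vertex $v$ satisfies
\begin{equation}\label{eq:alive}
\Pr\big(v\in Y\setminus A(R_\tau)\big)=o(1),\qquad
\Pr\big(v\in A(R_\tau)\setminus Y\big)\le\frac{r-1}r\eu^{-\tau}+o(1),
\end{equation}
uniformly in $\tau\le L$.

Let $e$ be a uniformly random edge and let $A'=A(R_\tau\setminus e)$. This set equals $A(R_\tau)$ with probability at least $1-L/d^2$. With probability $1-o(1)$, the edge $e$ is exact and its vertex in $Y$ belongs to $A'$. Given this event and $Y_{R_\tau\setminus e}$, there are at most $|A'\cap e|=1+|(A'\setminus Y)\cap e|$ possibilities for $Y_e$. The indicator of the event has entropy $o(1)$, and the complementary event contributes $o(1)$. By Jensen's inequality and \eqref{eq:alive},
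\[
\frac1{|E|}\sum_{e\in E}H(Y_e\mid Y_{R_\tau\setminus e})\le\ln\big(1+(r-1)\eu^{-\tau}\big)+o(1).
\]
Applying \eqref{eq:russo} to the random set of edges and integrating, we get
\[
H(Y_{R_L})\le\frac{|E|}{d^2}(\Lambda_r+o(1))=(\Lambda_r+o(1))\frac n{rd}.
\]

By \eqref{eq:alive} and Fano's inequality, the average of $H(Y_v\mid Y_{R_L})$ over $v$ is at most $h(\eu^{-L})+o(1)$. Therefore
\[
H(Y_{S_{K/d}})\le H(Y_{R_L})+\frac Kd\sum_vH(Y_v\mid Y_{R_L})\le\big(\Lambda_r+rKh(\eu^{-L})+o(1)\big)\frac n{rd}.
\]
Since $L$ can be taken arbitrarily large, the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:coeff}]
We may assume that $\ln i_k(G)\ge\frac{mn}r\ln2$. Then $\int_0^1\bar g\ge0$ by \eqref{eq:growth}, so \eqref{eq:key} gives $Q(t_0)\le C/d$. Let $\zeta$ be the probability that $|F\cap e|\ne m$ for a uniformly random edge $e$. Then $\zeta\le Q(0)^{1/2}\le Cd^{-1/2}$.

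Fix $K\ge1$, and let $d$ be so large that $s=K/d\le t_0$. By \eqref{eq:pin} we have $\int_0^s\bar J\le C/d$, so $\bar J(t)\le C/K$ for some $t\le s$. By Proposition~\ref{prop:local}(a), the mean of $\rho^2$ at this time is at most $C/K+C/d\le C/K$. Since $h(a_w)\le2\sqrt\rho$ for $w\in e$, Jensen's inequality gives
\[
b(s)\le b(t)\le CK^{-1/4}.
\]
By \eqref{eq:growth} and \eqref{eq:key},
\[
\ln i_k(G)\le H(X_{S_s})+(1-s)\frac{mn}r\ln2+CK^{-1/4}\frac nd .
\]
Moreover, $X\subseteq F$ and $\E|F|\le n(m/r+\zeta)$, so
\[
H(X_{S_s})\le H(F_{S_s})+sn\Big(\frac mr+\zeta\Big)\ln2 .
\]
Apply Claim~\ref{claim:trans} with $Y=F$ if $k=2$, and with $Y=V\setminus F$ if $k=r$. As $s\zeta=o(1/d)$, we obtain
\[
\limsup_{d\to\infty}\Gamma_k(r,d)\le\Lambda_r+CK^{-1/4}.
\]
Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We begin with (a). Let $u\ne w$ be vertices of $e$. The configurations in which $u$ is free come in pairs $I\setminus u$, $I\cup u$ of equal probability, and $F_w(I\cup u)\le F_w(I\setminus u)$. Hence $\E[F_uF_w]\ge2\E[X_uF_w]$. By Pinsker's inequality,
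\[
\Cov(F_u,F_w)\ge2\Cov(X_u,F_w)\ge-\sqrt{2J}.
\]
Since $\Var|F\cap e|\le r^2q$, it follows that
\[
\sum_{u\in e}a_u(1-a_u)\le r^2\big(q+\sqrt{2J}\big).
\]
Round $(a_u)$ to a nearest $0/1$ vector. The $\ell_1$ error is at most $2\sum_u a_u(1-a_u)$. If the rounded vector has $m$ ones, this error bounds $\rho$. If not, the error plus $|\sum_u a_u-m|$ is at least $1$, and so at least $\rho$. As $|\sum_u a_u-m|\le rq$, in both cases
\[
\rho\le2\sum_{u\in e}a_u(1-a_u)+rq.
\]
This proves (a).

For (b) and (c), put $\gamma=2^{-r}/r$. Choose $\eta=\eta(r)\in(0,1)$ so small that, for all $0<p\le\eta$,
\begin{equation}\label{eq:eta}
p\ln\frac\eu p\le\frac{\sqrt p}{4r},\qquad\frac\gamma4\ln\frac1p-\ln2\ge\frac\gamma8\ln\frac\eu p .
\end{equation}

\smallskip\noindent\emph{Case 1: there is a set $B\subseteq e$ of $m+1$ vertices with $a_u>\eta$.}
Then $\rho>\eta$. Since $g\le r$, part (b) follows from (a).

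The vertices of $B$ are never all occupied. Under the product of the marginals they would all be occupied with probability at least $(\eta/2)^r$. So the relative entropy of the law of $X_B$ with respect to that product is at least $-\ln(1-(\eta/2)^r)$. It follows that
\[
(\eta/2)^r\le\sum_{u\in B}H(X_u)-H(X_B)\le\sum_{w\in e}\MI(X_w;X_{e\setminus w})\le J^*.
\]
The last step holds because $X_w$ is independent of $X_{e\setminus w}$ given $F_w$. As $g+q^2\le r+1$, part (c) follows.

\smallskip\noindent\emph{Case 2: at most $m$ vertices of $e$ have $a_u>\eta$.}
Let $M\subseteq e$ consist of $m$ vertices with the largest values of $a_u$, and put $\delta=\max_{w\in M}(1-a_w)$. We claim that
\begin{equation}\label{eq:small}
H(X_u)\le\frac{\delta^2}{4r}+\frac8\gamma J\qquad\text{for all }u\in e\setminus M.
\end{equation}
Let $p=a_u/2\le\eta$. If $\delta\ge p^{1/4}$, then \eqref{eq:small} follows from \eqref{eq:h} and \eqref{eq:eta}. So suppose that $\delta<p^{1/4}$.

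Given a $k$-independent set $I\ni u$, go through $M$ in a fixed order and add each vertex that is free when its turn comes. The resulting set $I'$ has $\mu(I')=\mu(I)$, and the map $I\mapsto I'$ is at most $2^m$-to-one. Since $|M\cup u|=k$, some vertex of $M$ was rejected, and that vertex is not free for $I'$. Thus
\[
\mu\big(X_u=1\text{ and }F_w=0\text{ for some }w\in M\big)\ge2^{-m}p .
\]
Hence some $w\in M$ has $x:=\mu(F_w=0\mid X_u=1)\ge\gamma$, while $y:=\mu(F_w=0)\le\delta$. The relative entropy of a Bernoulli$(x)$ law with respect to a Bernoulli$(y)$ law is at least $x\ln(1/y)-\ln2$. Therefore
\[
J\ge\MI(F_w;X_u)\ge p\Big(\frac\gamma4\ln\frac1p-\ln2\Big)\ge\frac\gamma8h(p),
\]
which proves \eqref{eq:small}.

By \eqref{eq:h}, $\sum_{w\in M}H(X_w)\le m\ln2-\delta^2/2$. Together with \eqref{eq:small}, this gives
\[
g\le-\delta^2/4+CJ,
\]
and (b) follows. Finally $a_u\le2H(X_u)$ by \eqref{eq:h}, so
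\[
q\le r\delta+\sum_{u\in e\setminus M}a_u\le(r+1)\delta+CJ.
\]
As $J\le r^2$, we get $q^2\le C(\delta^2+J)$, and so $g\le CJ-cq^2$. Since $J\le rJ^*$, this proves (c).
\end{proof}

\section{Strong independent sets: proof of Theorem~\ref{thm:strong}}

To obtain a bound that is uniform in $r$, we choose the exposed vertices adaptively. The argument is a weighted version of the Kleitman--Winston algorithm~\cite{KW}, in which progress is measured by a concave function of the occupation probabilities. Such probabilities also guide the container algorithm of Campos and Samotij~\cite{CS}.

For $U\subseteq V$, let $Z(U)$ be the number of strong independent subsets of $U$. Let $p_v=p_v(U)\le\frac12$ be the probability that a uniformly random one contains $v$. The sets that avoid an edge $e$ are at least as numerous as those containing any given vertex of $e$, so
\begin{equation}\label{eq:profile}
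\sum_{u\in e}p_u+\max_{u\in e}p_u\le1 .
\end{equation}
Call $u$ \emph{light} if $0<p_u\le\frac13$. Fix $0<\eps<1$, and put $\alpha=1-\eps$, $L=8000/\eps^2$ and
\[
\varphi(p)=L\Big(\frac{p^\alpha}\eps+h(2p)\Big),\qquad\psi(p)=L\Big(p^\alpha+\ln\frac1{1-2p}\Big).
\]
The function $\varphi$ is concave on $[0,\frac12]$, and $\psi(p)=\varphi(p)-p\varphi'(p)$ for $0<p<\frac12$. Since $\ln(\eu/p)\le p^{-\eps}/\eps$, we have $\varphi(p)\le Mp^\alpha$, where $M=3L/\eps$.

\begin{prop}\label{prop:stronglocal}
If the nonnegative numbers $(p_u)_{u\in e}$ satisfy \eqref{eq:profile}, then
\[
\sum_{u\in e}h(p_u)+\frac1{20}\sum_{u\in e\text{ light}}\Big(h(p_u)-p_u\sum_{v\in e\setminus u}\psi(p_v)\Big)\le\ln2 .
\]
\end{prop}

Again we first deduce the theorem. For $u\in U$, let $U_0=U\setminus u$, and let $U_1$ be $U$ with $u$ and its neighbors removed. Conditioning on whether $u$ is occupied gives
\begin{equation}\label{eq:branch}
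\ln Z(U)=h(p_u)+p_u\ln Z(U_1)+(1-p_u)\ln Z(U_0).
\end{equation}

Let $f\ge0$ be concave on $[0,\frac12]$ with $f(0)=0$, and write $\Phi_f(U)=\sum_vf(p_v(U))$. Suppose that $W$ is a set of neighbors of $u$, and that for each $v\in W$ the function $f$ has a supporting line at $p_v$ whose value at $0$ is $y_v$. Then
\begin{equation}\label{eq:drop}
\Phi_f(U)-p_u\Phi_f(U_1)-(1-p_u)\Phi_f(U_0)\ge p_u\sum_{v\in W}y_v .
\end{equation}
Indeed, the vertex $u$ contributes $f(p_u)\ge0$ to the left side. For $v\ne u$ we have $p_v=p_up_v(U_1)+(1-p_u)p_v(U_0)$, so $v$ contributes a nonnegative amount by concavity. If $v\in W$, then $p_v(U_1)=0$, and the supporting line gives
\[
(1-p_u)f\Big(\frac{p_v}{1-p_u}\Big)\le f(p_v)-p_uy_v .
\]

\begin{claim}\label{claim:one}
For every $U\subseteq V$ we have $\ln Z(U)\le\frac nr\ln2+\frac1d\Phi_\varphi(U)$.
\end{claim}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. By \eqref{eq:profile}, every neighbor $v$ of a light vertex has $p_v<\frac12$. Suppose that some light $u$ satisfies
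\[
d\,h(p_u)\le p_u\sum_{v\sim u}\psi(p_v).
\]
Then the claim follows from \eqref{eq:branch}, the induction hypothesis, and \eqref{eq:drop} with $W=\{v\sim u:p_v>0\}$.

Otherwise, linearity shows that every light $u$ satisfies
\[
\sum_{e\ni u}\Big(h(p_u)-p_u\sum_{v\in e\setminus u}\psi(p_v)\Big)>0 .
\]
Summing Proposition~\ref{prop:stronglocal} over all edges then gives $d\sum_uh(p_u)\le|E|\ln2$. By subadditivity of entropy, $\ln Z(U)\le\frac nr\ln2$.
\end{proof}

The next claim allows us to truncate the potential. For $0<\theta\le1$, let $f_\theta(p)=M\min\{p,\theta\}^\alpha$ and
\[
B_U(\theta)=\frac nr\ln2+\frac1d\Phi_{f_\theta}(U)+\frac n{rd}\Big(M(1-\theta^\alpha)+\frac\alpha2\Big(\ln^2\frac\eu\theta-1\Big)\Big).
\]

\begin{claim}\label{claim:two}
For every $U\subseteq V$ and $0<\theta_0\le1$ we have $\ln Z(U)\le B_U(\theta_0)$.
\end{claim}

\begin{proof}
We again use induction on $|U|$, and the case $U=\emptyset$ is trivial. Let $\theta$ minimize the continuous function $B_U$ on $[\theta_0,1]$. It suffices to show that $\ln Z(U)\le B_U(\theta)$. If $\theta=1$, this follows from Claim~\ref{claim:one}, because $\varphi\le f_1$.

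Suppose that $\theta<1$, and let $P=\{v:p_v>\theta\}$. The right derivative of $B_U$ at $\theta$ is
\[
\frac\alpha{\theta d}\Big(M\theta^\alpha|P|-\frac nr\Big(M\theta^\alpha+\ln\frac\eu\theta\Big)\Big),
\]
and it is nonnegative. So $K:=r|P|/n$ satisfies $K-1\ge\ln(\eu/\theta)/(M\theta^\alpha)$.

The average of $|e\cap P|$ over the edges is $K$. By linearity and convexity, the number of ordered pairs of neighbors in $P$ is
\[
\sum_{e\in E}|e\cap P|\,(|e\cap P|-1)\ge|E|K(K-1)=d|P|(K-1).
\]
Hence some $u\in P$ has a set $W$ of at least $d(K-1)$ neighbors in $P$. For $v\in W$, the function $f_\theta$ has a horizontal supporting line at $p_v$, so we may take $y_v=M\theta^\alpha$. The right side of \eqref{eq:drop} is then at least $d\,p_u\ln(\eu/\theta)\ge d\,h(p_u)$. By \eqref{eq:branch} and the induction hypothesis,
\[
\ln Z(U)\le h(p_u)+p_uB_{U_1}(\theta)+(1-p_u)B_{U_0}(\theta)\le B_U(\theta).\qedhere
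\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:strong}]
Apply Claim~\ref{claim:two} with $U=V$ and $M\theta_0^\alpha=1/r$. Then $\Phi_{f_{\theta_0}}(V)\le n/r$, and so
\[
\Gamma_2(r,d)\le1+M+\frac\alpha2\Big(1+\frac{\ln(Mr)}\alpha\Big)^2 .
\]
Choose $\eps=1/(2\sqrt{\ln r})$. Then $M=O(\ln^{3/2}r)$ and $1/\alpha=1+O(\ln^{-1/2}r)$, so the right side is $\frac12\ln^2r+O(\ln^{3/2}r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stronglocal}]
Let $w\in e$ have the largest value of $p_w$, and put
\[
\delta=1-2p_w,\qquad s=\sum_{u\in e\setminus w}p_u,\qquad x=\sum_{u\in e}p_u^\alpha .
\]
The terms indexed by $u=w$ contribute at most $\ln2-\delta^2/50$. If $w$ is not light, this follows from \eqref{eq:h}. If $w$ is light, it holds because $\frac{21}{20}h(\frac13)<0.669<\ln2-\frac1{50}$. We may therefore assume that $s>0$, which forces $\delta>0$.

By \eqref{eq:profile}, every $u\ne w$ with $p_u>0$ is light. Since $p_u\le p_w$, such a vertex satisfies
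\[
\sum_{v\in e\setminus u}\psi(p_v)\ge L\Big(\frac x2+\ln\frac1\delta\Big).
\]
By Jensen's inequality,
\[
\sum_{u\ne w}h(p_u)\le s+\frac1\eps\sum_{u\ne w}p_u\ln(p_u^{-\eps})\le s+\frac s\eps\ln\frac xs\le\frac s\eps\ln\frac{\eu x}s .
\]
Put $A=2/\eps$. Using $\ln y\le\ln(\eu y)\le y$, we obtain
\begin{align*}
\frac{21}{20}\sum_{u\ne w}h(p_u)&\le As\Big(\ln(50\eu Ax)+2\ln\frac1\delta+\ln\frac{\delta^2}{50As}\Big)\\
&\le50A^2sx+2As\ln\frac1\delta+\frac{\delta^2}{50}\\
&\le\frac{Ls}{20}\Big(\frac x2+\ln\frac1\delta\Big)+\frac{\delta^2}{50}.
\end{align*}
So the terms indexed by $u\ne w$ contribute at most $\delta^2/50$, and the proposition follows.
\end{proof}

\section{Conclusions}

We have determined the order in $d$ of the second term for every $k$, and its order in both $r$ and $d$ for strong and weak independent sets when $d$ is large. We have not determined the exact coefficient. For $k\in\{2,r\}$, Theorem~\ref{thm:coeff} leaves a gap between $\frac14\ln^2r$ and $\frac12\ln^2r$. We also do not know that $\Gamma_k(r,d)$ converges as $d\to\infty$, which is part of Conjecture~\ref{conj:new}. For $r=3$ we know of no construction better than the blown-up grid.

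\subsection{Non-linear hypergraphs}

The proof of the upper bound in Theorem~\ref{thm:weak} uses linearity only in \eqref{eq:linear}. If every pair of vertices is in at most $\Delta$ edges, that inequality holds with an extra factor $\Delta$. The same proof then gives
\[
\frac{\log i_k(G)}n\le\frac{k-1}r+\frac{C_r\Delta}d
\]
for every $r$-uniform, $d$-regular hypergraph $G$ with this property.

\subsection{Small degrees}

Theorem~\ref{thm:strong} has no analogue for weak independent sets that is uniform in $d$. By Harris's inequality, $i_r(G)\ge2^n(1-2^{-r})^{nd/r}$, and so $\Gamma_r(r,2^{r-2})\ge2^r/12$. It would be interesting to know how large $d$ must be before $\Gamma_r(r,d)$ falls to $O(\ln^2r)$.

\end{document}
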